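\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{assumptionabc}{Assumption}[assumption]
\renewcommand{\theassumptionabc}{\theassumption.\alph{assumptionabc}}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Exponents for the Asymptotic Bias\\ of Stochastic Gradient Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
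{\bfseries Abstract.}
Stochastic gradient search is studied when the gradient estimator has a persistent bias of size $\eta$. For real-analytic objectives, Tadi\'c and Doucet proved that the gradient along bounded iterates is eventually $O(\eta^{1/2})$. Here the exponent is raised to $\min\{1,2\nu/3\}>2/3$, where $\nu>1$ is a \L ojasiewicz exponent. For $C^p$ objectives in dimension $d$, their exponent $(p-d)/(2(p-1))$ is raised to $2(p-k)/(3(p-1))$, where $k\le d$ bounds the corank of the Hessian at stationary points. The best known bound on the distance to the stationary set is also improved. Polynomial and Whitney-type examples show that these exponents are optimal. In particular, $2/3$ is the largest gradient exponent valid for all real-analytic objectives.
\end{quote}

\begin{quote}\small
{\bfseries Keywords.} Stochastic gradient search, persistent bias, optimal exponents, near-critical values, \L ojasiewicz inequalities, Whitney's example.
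\end{quote}

\begin{quote}\small
{\bfseries AMS Subject Classification.} Primary 62L20; Secondary 90C15, 90C26, 58K05.
\end{quote}

\section{Introduction}\label{s:intro}

Gradient estimators used in reinforcement learning, adaptive Monte Carlo sampling and system identification often have a systematic error. It comes from a discount factor, a finite number of particles or a truncated likelihood, and decreasing step-sizes do not remove it. The iterates may then keep moving around the stationary set forever. Since reducing the error costs computation, one wants to know how the size of this residual motion depends on the size $\eta$ of the error.

Qualitative answers can be found in \cite{bhs2,borkar,chen,ramaswamy,solodov}. For objectives with many degenerate and non-isolated stationary points, explicit rates were obtained by Tadi\'c and Doucet \cite{td}, who combined a descent argument with the theorems of Yomdin and \L ojasiewicz. Bolte, Le, Moulines and Pauwels \cite{blmp} later treated nonsmooth semialgebraic objectives and expressed the distance to the stationary set through \L ojasiewicz exponents. As far as we know, these are the strongest general results on the limit points of the iterates, and the best possible exponents have not been identified.

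This paper identifies them. The main new tool is an inequality which bounds the limiting gradient by the power $2/3$ of the limiting oscillation of the objective. It replaces the power $1/2$ used in \cite{td}. We also show that the dimension in the bounds of \cite{td} can be replaced with the corank of the Hessian, and we sharpen the distance estimate of \cite{blmp}. Finally, we construct objectives and bias sequences for which the new exponents are reached.

Section \ref{s:main} contains the upper bounds and a comparison with earlier work. Section \ref{s:markov} transfers them to algorithms with Markovian dynamics. The examples which establish optimality are stated in Sections \ref{s:poly} and \ref{s:whitney}. The proofs occupy Sections \ref{s:p1} -- \ref{s:p4}.

\section{Main Results}\label{s:main}

We consider the recursion
\begin{align}\label{alg}
\theta_{n+1}=\theta_n-\alpha_n(\nabla f(\theta_n)+\xi_n),\qquad n\ge0 .
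\end{align}
The objective $f:\R^d\to\R$ is continuously differentiable, the step-sizes $\alpha_n$ are positive real numbers, and $\theta_0,\xi_0,\xi_1,\dots$ are random vectors in $\R^d$. We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and we set
\[
\cS=\{\theta:\nabla f(\theta)=0\},\qquad
\gamma_n=\sum_{i=0}^{n-1}\alpha_i,\qquad
a(n,t)=\max\{j\ge n:\gamma_j-\gamma_n\le t\}.
\]
The conditions on the step-sizes and the noise are those of \cite{td}.

\begin{assumption}\label{a:step}
$\alpha_n\to0$ and $\gamma_n\to\infty$.
\end{assumption}

\begin{assumption}\label{a:noise}
$\xi_n=\zeta_n+\eta_n$, where, almost surely on $\{\sup_n\|\theta_n\|<\infty\}$ and for every $t>0$,
\begin{align}\label{noise}
\lim_{n\to\infty}\max_{n\le j<a(n,t)}\Big\|\sum_{i=n}^{j}\alpha_i\zeta_i\Big\|=0,
\qquad
\eta:=\limsup_{n\to\infty}\|\eta_n\|<\infty .
\end{align}
\end{assumption}

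Thus $\zeta_n$ is noise which averages out, and $\eta_n$ is the bias. Three levels of regularity of $f$ are considered.

\stepcounter{assumption}
\begin{assumptionabc}\label{a:hess}
$f$ is twice differentiable and $\nabla^2f$ is locally Lipschitz continuous.
\end{assumptionabc}
\begin{assumptionabc}\label{a:cp}
For an integer $p\ge3$, $f$ has locally Lipschitz continuous derivatives of order $p-1$.
\end{assumptionabc}
\begin{assumptionabc}\label{a:an}
$f$ is real-analytic.
\end{assumptionabc}

Assumption \ref{a:cp} holds when $f$ is $p$ times differentiable with locally bounded $p$-th derivatives. This boundedness is also needed for the application of Yomdin's theorem in \cite{td}. Each of Assumptions \ref{a:cp} and \ref{a:an} implies Assumption \ref{a:hess}.

Let $Q\subset\R^d$ be a compact set which meets $\cS$.\footnote{If $Q\cap\cS=\emptyset$, Lemma \ref{l:limit} shows that the iterates can stay in $Q$ only when $\eta\ge\min_Q\|\nabla f\|>0$.} Let $\Lambda_Q$ be the event that $\theta_n\in Q$ for all large $n$. Under Assumption \ref{a:hess}, let $H_Q>0$ be a Lipschitz constant of $\nabla^2f$ on $Q$, and let
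\[
k_Q=\max\Big\{1,\ \max_{\theta\in\cS\cap Q}\dim\ker\nabla^2f(\theta)\Big\}\le d .
\]
Under Assumption \ref{a:an}, the set $f(\cS\cap Q)$ is finite, and there are $r\in(0,1]$, $\nu\in(1,2]$, $M_Q\ge1$ such that
\begin{align}\label{loj}
\dist(\theta,\cS)\le M_Q\|\nabla f(\theta)\|^{r},\qquad
\dist(f(\theta),f(\cS\cap Q))\le M_Q\|\nabla f(\theta)\|^{\nu}
\qquad(\theta\in Q).
\end{align}
These are the \L ojasiewicz inequalities.\footnote{The first is the \L ojasiewicz inequality for the zero set of $\|\nabla f\|^2$, see \cite[Theorem 6.4, Remark 6.5]{bm}. The gradient inequality \cite{bm,kurdyka} says that each $z\in\cS$ has a neighborhood on which $|f(\theta)-f(z)|\le C_z\|\nabla f(\theta)\|^{\nu_z}$, with $\nu_z\in(1,2]$. In particular, $f$ is locally constant on $\cS$. A finite cover of $\cS\cap Q$ gives the finiteness of $f(\cS\cap Q)$ and the second inequality.}

The asymptotic bias is measured by four quantities:
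\begin{align*}
\phi&=\limsup_{n\to\infty}\|\nabla f(\theta_n)\|,&
\Delta&=\limsup_{n\to\infty}f(\theta_n)-\liminf_{n\to\infty}f(\theta_n),\\
\rho&=\limsup_{n\to\infty}\dist(\theta_n,\cS),&
\psi&=\limsup_{n\to\infty}\dist(f(\theta_n),f(\cS)).
\end{align*}

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:step} and \ref{a:noise} hold, and let $Q$ be a compact set which meets $\cS$. The following bounds hold almost surely on $\Lambda_Q$.
\begin{compactenum}[(i)]
\item Under Assumption \ref{a:hess},
\begin{align}\label{key}
\phi\le\max\big\{12\sqrt d\,\eta,\ 51H_Q^{1/3}\Delta^{2/3}\big\}.
\end{align}
\item Let Assumption \ref{a:cp} hold with $p>k_Q$, and put $q=(p-k_Q)/(p-1)$. There is a constant $K_Q$, determined by $f$, $Q$ and $p$, such that
\[
\phi\le K_Q\,\eta^{2q/3},\qquad \Delta\le K_Q\,\eta^{q}.
\]
\item Let Assumption \ref{a:an} hold, and let $r,\nu$ be any exponents for which \eqref{loj} is true. There is a constant $L_Q$, determined by $f$, $Q$, $r$ and $\nu$, such that
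\[
\phi\le L_Q\,\eta^{\min\{1,\,2\nu/3\}},\qquad
\max\{\psi,\Delta\}\le L_Q\,\eta^{\nu},\qquad
\rho\le L_Q\,\eta^{\,r\min\{1,\,\nu/(1+r)\}} .
\]
\end{compactenum}
\end{theorem}

Theorem \ref{t:main} is proved in Sections \ref{s:p1} and \ref{s:p2}. Its optimality is the subject of Theorems \ref{t:poly} and \ref{t:whitney}.

\begin{remark}
For every $\theta\in Q$, the constant sequence $\theta_n=\theta$ solves \eqref{alg} with $\zeta_n=0$ and $\eta=\|\nabla f(\theta)\|$. So the bounds $\phi=O(\eta)$ and $\rho=O(\eta^r)$, with $r$ the best exponent in \eqref{loj}, are the most one can expect. Part (iii) gives the first when $\nu\ge3/2$, and the second when $\nu\ge1+r$. If the stationary points in $Q$ are isolated, one can take $\nu=1+r$, because $|f(\theta)-f(z)|\le C\|\theta-z\|\,\|\nabla f(\theta)\|$ near each of them \cite{bl}.
\end{remark}

\begin{remark}\label{r:dim1}
The results of \cite{td} also cover $d=1$, $p=2$, which Assumption \ref{a:cp} excludes. When $d=1$, every continuously differentiable $f$ satisfies $\phi\le\eta$ and $\Delta\le\eta\operatorname{diam}Q$ almost surely on $\Lambda_Q$. This is shown after Lemma \ref{l:limit}.
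\end{remark}

The table compares the exponents of $\eta$ with those in the two closest works. Larger exponents are better. Statements in \cite{td} are numbered as in its arXiv version.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{llccc}
\hline
Objective & Quantity & \cite[Theorem 2.1]{td} & \cite{blmp} & Theorem \ref{t:main}\\
\hline
$C^p$ & $\phi$ & $\frac12\cdot\frac{p-d}{p-1}$ & -- & $\frac23\cdot\frac{p-k_Q}{p-1}$\\
$C^p$ & $\Delta$ & $\frac{p-d}{p-1}$ & -- & $\frac{p-k_Q}{p-1}$\\
analytic & $\phi$ & $\frac12$ & -- & $\min\{1,\frac{2\nu}3\}$\\
analytic & $\psi$ & $1$ & $\nu$ & $\nu$\\
analytic & $\rho$ & $\frac r2$ & $r\min\{1,\frac{\nu-1}{1+r}\}$ & $r\min\{1,\frac{\nu}{1+r}\}$\\
\hline
\end{tabular}
\end{center}

The $C^p$ bounds of \cite{td} require $p>d$, whereas Part (ii) requires only $p>k_Q$. The distance exponent is left unspecified in the statement of \cite[Theorem 2.1]{td}, and $r/2$ is what its proof gives. That theorem also has a part without rates, for objectives with a Lipschitz continuous gradient, which we do not change.

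The paper \cite{blmp} deals with deterministic errors and semialgebraic or globally subanalytic objectives. It allows nonsmooth objectives and constant step-sizes, which we do not treat. Its parameters $\theta,\beta$ are our $1/\nu,r$, and the distance exponent in the table comes from the argument leading to its Corollary 1.\footnote{We also recall the value $r\min\{1,\nu/(2+r)\}$ in connection with that paper. It too is strictly smaller than the exponent in Part (iii).} The exponent $\nu$ for $\psi$ follows at once from the convergence to near-critical values proved there, so we do not regard it as new.

Other quantitative results answer different questions. The bounds in \cite{ajalloeian,karimi,shyam} for general nonconvex objectives concern an average over the iterates or a selected iterate. Those in \cite{sontag} assume that the gradient controls the distance to the set of minimizers. The distinction between some iterates and all late iterates matters here. Lemma \ref{l:limit} shows that $\liminf_n\|\nabla f(\theta_n)\|\le\eta$ on $\Lambda_Q$, while Theorem \ref{t:poly} shows that $\phi/\eta$ can be arbitrarily large for a fixed polynomial.

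The reason for the power $2/3$ is as follows. Suppose that $\phi\gg\eta$, and follow a limit trajectory through a point where the gradient has norm $\phi$. If the Hessian were constant, each eigencomponent of the gradient would keep its size, up to an error $\eta$, in at least one of the two directions of time. The true Hessian changes at a rate $O(\phi)$, so this picture remains valid for a time of order $\phi^{-1/2}$. During that time $f$ changes by an amount of order $\phi^2\cdot\phi^{-1/2}$. Lemma 8.3 of \cite{td} uses a time interval of order one and obtains $\phi^2$.

Several ingredients are borrowed. The passage to limit trajectories is the method of \cite{bhs1}, and the confinement of $f(\theta_n)$ to near-critical values is the idea of \cite[Lemma 8.2]{td} and \cite{blmp}. Integrating stable and unstable components in opposite directions is the classical Lyapunov--Perron device. A decrease of order $\|\nabla f\|^{3/2}$ under a Lipschitz Hessian is familiar from cubic regularization \cite{np}. Reduction to the kernel of the Hessian was used in a Morse--Sard theorem by Poho\v zaev \cite{pohozaev}.

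\section{Stochastic Gradient Search with Markovian Dynamics}\label{s:markov}

Section 3 of \cite{td} considers the recursion
\[
\theta_{n+1}=\theta_n-\alpha_n(F(\theta_n,Z_{n+1})+\eta_n),
\]
where $\{Z_n\}$ is a Markov chain controlled by $\{\theta_n\}$. It is proved in \cite[Section 9]{td} that Assumptions 3.1 -- 3.4 of that paper imply Assumptions \ref{a:step} and \ref{a:noise}, with $\zeta_n=F(\theta_n,Z_{n+1})-\nabla f(\theta_n)$. Theorem \ref{t:main} therefore holds for this recursion under the same conditions on the chain.

Three such algorithms are analyzed in \cite[Sections 4 -- 6]{td}: policy-gradient search with discount factor $\lambda$, adaptive population Monte Carlo sampling with $N$ particles, and split-likelihood estimation with blocks of length $N$. Put $\delta=1-\lambda$ for the first and $\delta=1/N$ for the other two.

\begin{corollary}
Consider one of these algorithms under Assumption 3.1 of \cite{td} and all the assumptions of the corresponding section of \cite{td}, including analyticity. Let $Q$ be a compact subset of the parameter domain which meets $\cS$. Then Part (iii) of Theorem \ref{t:main} holds with $\delta$ in place of $\eta$ and with a constant independent of $\delta$. In particular, $\phi=O(\delta^{s})$ almost surely on $\Lambda_Q$ for some $s>2/3$.
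\end{corollary}

Indeed, \cite[Sections 10 -- 12]{td} verify the conditions on the chain, and Lemmas 10.2, 11.2 and 12.1 there show that $f$ is real-analytic and that $\eta\le C_Q\delta$ on $\Lambda_Q$. Neither $f$ nor $C_Q$ depends on $\delta$, and the proof of Theorem \ref{t:main} uses $f$ only near $Q$. The gradient bound in \cite{td} for these algorithms is $O(\delta^{1/2})$.

\section{Example 1: Polynomial Objectives}\label{s:poly}

In this section and the next, $\{\alpha_n\}$ is an arbitrary sequence satisfying Assumption \ref{a:step}. An \emph{$\eps$-run in $Q$} is a deterministic solution to \eqref{alg} which stays in $Q$ and has $\zeta_n=0$ and $\eta\le\eps$. Every such run satisfies Assumption \ref{a:noise}.

\begin{theorem}\label{t:poly}
Let $b\ge1$ be an integer. There is $c>0$ such that the following holds for all sufficiently small $\eps>0$.
\begin{compactenum}[(i)]
\item On $Q=[-1,1]^2$, the polynomial
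\[
f(x,y)=x^3-3y^{2b}x
\]
satisfies \eqref{loj} with $r=1/(3b-1)$ and $\nu=3b/(3b-1)$. It has an $\eps$-run in $Q$ with
\[
\phi\ge c\,\eps^{2\nu/3},\qquad \min\{\psi,\Delta\}\ge c\,\eps^{\nu},\qquad \rho\ge c\,\eps^{r}.
\]
\item On $Q=[-1,1]^3$, the polynomial
\[
f(x,y,w)=\tfrac18(x^9-9y^{8b}x)+\tfrac12(w^3-3y^{6b}w)
\]
satisfies \eqref{loj} with $r=1/8$ and $\nu=9b/(9b-1)$. It has an $\eps$-run in $Q$ with
\[
\rho\ge c\,\eps^{r\nu/(1+r)} .
\]
\end{compactenum}
\end{theorem}

Theorem \ref{t:poly} is proved in Section \ref{s:p3}.

In the first family, all the bounds in Part (iii) of Theorem \ref{t:main} are attained by one run. The gradient exponent $2b/(3b-1)$ decreases to $2/3$ as $b\to\infty$. Hence no exponent above $2/3$ is valid for all polynomials in two variables. In the second family, $r\nu/(1+r)=b/(9b-1)<r$ for $b\ge2$. So the iterates can travel much farther from $\cS$ than any point with $\|\nabla f\|\le\eta$, and the factor $\nu/(1+r)$ in Theorem \ref{t:main} is exact for this family.

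\section{Example 2: Finitely Differentiable Objectives}\label{s:whitney}

The next theorem shows that neither exponent in Part (ii) of Theorem \ref{t:main} can be increased when $k_Q\ge2$.

\begin{theorem}\label{t:whitney}
Let $k,d,p$ be integers with $2\le k\le d$ and $p>k$. Put $q=(p-k)/(p-1)$ and $Q=[-1,1]^d$. There are a function $f\in C^p(\R^d)$ with $k_Q=k$ and positive numbers $\eps_j\to0$ such that, for every $j\ge1$, some $\eps_j$-run in $Q$ satisfies
\[
\phi\ge\eps_j^{\,2q/3+1/j},\qquad \Delta\ge\eps_j^{\,q+1/j}.
\]
\end{theorem}

Theorem \ref{t:whitney} is proved in Section \ref{s:p4}. The run climbs along a finite stage of Whitney's construction \cite{whitney} and returns down a cubic slope.

The lower bounds in Theorems \ref{t:poly} and \ref{t:whitney} concern the worst case under the hypotheses of Theorem \ref{t:main}. A particular objective may admit better exponents, and optimality of Part (ii) is not claimed for $k_Q=1$. The bias in the examples varies with $n$, as Assumption \ref{a:noise} permits. We do not decide whether better exponents hold when the bias is a function of $\theta_n$ with small derivatives.

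\section{Proof of Part (i) of Theorem \ref{t:main}}\label{s:p1}

In this section and the next, we fix a sample in $\Lambda_Q$ for which \eqref{noise} holds for all $t>0$. Almost every sample in $\Lambda_Q$ has this property. Let $\cL\subseteq Q$ be the set of limit points of $\{\theta_n\}$. It is nonempty and compact, and
\[
\phi=\max_{\cL}\|\nabla f\|,\qquad \Delta=\max_{\cL}f-\min_{\cL}f,\qquad \rho=\max_{\cL}\dist(\cdot,\cS).
\]
A \emph{trajectory} is a Lipschitz continuous curve $x:\R\to\cL$ such that, for almost all $t$,
\begin{align}\label{incl}
\dot x(t)=-\nabla f(x(t))-e(t),\qquad\|e(t)\|\le\eta .
\end{align}

\begin{lemma}\label{l:limit}
Let Assumptions \ref{a:step} and \ref{a:noise} hold.
\begin{compactenum}[(i)]
\item For every $z\in\cL$, there is a trajectory with $x(0)=z$.
\item Let $V$ be a continuously differentiable real function. Then $V(\cL)$ is an interval, and for every $c\in V(\cL)$ there is $z\in\cL$ such that $V(z)=c$ and
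$\nabla V(z)^T\nabla f(z)\le\eta\|\nabla V(z)\|$.
\end{compactenum}
In particular, $f(\cL)$ is an interval of length $\Delta$ contained in
$A_\eta$, where $A_\eps=\{f(\theta):\theta\in Q,\ \|\nabla f(\theta)\|\le\eps\}$.
\end{lemma}

\begin{proof}
(i) Let $X$ be the piecewise linear curve with $X(\gamma_n)=\theta_n$. For $t\in[\gamma_n,\gamma_{n+1})$, put $\bar X(t)=\theta_n$, $E(t)=\eta_n$ and $Z(t)=\zeta_n$. Then
\[
X(t)-X(s)=-\int_s^t\big(\nabla f(\bar X(u))+E(u)+Z(u)\big)\,du .
\]
By \eqref{noise}, $\alpha_n\zeta_n\to0$ and $\sup_{|h|\le T}\|\int_s^{s+h}Z(u)\,du\|\to0$ as $s\to\infty$, for every $T>0$. Since $\nabla f(\bar X)$ and $E$ are bounded, it follows that $X(t)-\bar X(t)\to0$.

Let $s_j\to\infty$. On compact intervals, the curves $X(s_j+\cdot)$ differ by $o(1)$ from bounded curves with a common Lipschitz constant. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $\R$ to a curve $x$. This curve takes values in $\cL$ and satisfies
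\[
\Big\|x(t)-x(s)+\int_s^t\nabla f(x(u))\,du\Big\|\le\eta(t-s)\qquad(s<t).
\]
So $x$ is a trajectory. To prove (i), take $s_j=\gamma_{n_j}$, where $\theta_{n_j}\to z$.

(ii) The set $V(\cL)$ consists of the limit points of the continuous function $V(X(t))$ as $t\to\infty$, so it is an interval. As $\cL$ is compact, the values $c$ with the stated property form a closed set. We may therefore assume that $V(\cL)=\{c\}$ or that $c$ is an interior point of $V(\cL)$.

We claim that some trajectory satisfies $V(x(0))=c$ and $V(x(t))\ge c$ for all small $t>0$. If $V(\cL)=\{c\}$, any trajectory does. Otherwise, choose $c'>c$ in the interior of $V(\cL)$. There are times $s_j<s_j'$ with $s_j\to\infty$ such that
\[
V(X(s_j))=c,\qquad V(X(s_j'))=c',\qquad V(X(t))\ge c\ \text{ for }t\in[s_j,s_j'].
\]
Pass to a subsequence along which $X(s_j+\cdot)$ converges to a trajectory $x$. We have $\liminf_j(s_j'-s_j)>0$, since otherwise the locally uniform convergence would give $c'=c$. Thus $x$ has the claimed property.

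Put $z=x(0)$. By \eqref{incl}, $\frac{d}{dt}V(x)\le-\nabla V(x)^T\nabla f(x)+\eta\|\nabla V(x)\|$ almost everywhere. If the inequality in (ii) failed at $z$, the right-hand side would be negative near $t=0$, contradicting the claim. The last assertion of the lemma is the case $V=f$.
\end{proof}

When $d=1$, the choices $V(\theta)=\pm\theta$ show that $\cL$ is an interval on which $|f'|\le\eta$. This proves Remark \ref{r:dim1}.

\begin{proof}[Proof of Part (i) of Theorem \ref{t:main}]
Assume that $\phi>12\sqrt d\,\eta$, since otherwise there is nothing to prove. Choose $z\in\cL$ with $\|\nabla f(z)\|=\phi$ and a trajectory with $x(0)=z$. Put
\[
g(t)=\nabla f(x(t)),\qquad A=\nabla^2f(z),\qquad T=(8H_Q\phi)^{-1/2}.
\]

First, we find a time on each side of $0$ at which $\|g\|$ is controlled by $\Delta$. By \eqref{incl},
\[
\frac{d}{dt}f(x(t))=-\|g\|^2-g^Te\le-\tfrac12\|g\|^2+\tfrac12\eta^2 .
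\]
As $x$ stays in $\cL$, the integral of $\|g\|^2$ over any interval of length $T$ is at most $2\Delta+\eta^2T$. Hence there are $t_-\in[-T,0]$ and $t_+\in[0,T]$ with
\begin{align}\label{ends}
\|g(t_\pm)\|\le\eta+(2\Delta/T)^{1/2}.
\end{align}

Next, we compare $g(0)$ with $g(t_\pm)$. Since $x$ stays in $\cL$, we have $\|\dot x\|\le\phi+\eta\le2\phi$. The function $g$ is Lipschitz continuous and $\dot g=\nabla^2f(x)\dot x$. Therefore, almost everywhere,
\[
\dot g=-Ag-Ae+R,\qquad R(t)=(\nabla^2f(x(t))-A)\dot x(t),\qquad\|R(t)\|\le4H_Q\phi^2|t| .
\]
Equivalently, $\frac{d}{dt}(\exp(tA)g)=\exp(tA)(R-Ae)$. Let $P_+$ and $P_-$ be the spectral projections of the symmetric matrix $A$ for the nonnegative and the negative eigenvalues, respectively. Integration gives
\begin{align*}
P_+g(0)&=\exp(t_-A)P_+g(t_-)+\int_{t_-}^0\exp(tA)P_+\big(R(t)-Ae(t)\big)\,dt,\\
P_-g(0)&=\exp(t_+A)P_-g(t_+)-\int_0^{t_+}\exp(tA)P_-\big(R(t)-Ae(t)\big)\,dt .
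\end{align*}
We add these identities and estimate the terms. We have $\|\exp(tA)P_+\|\le1$ for $t\le0$ and $\|\exp(tA)P_-\|\le1$ for $t\ge0$. So the two terms containing $R$ contribute at most $4H_Q\phi^2T^2=\phi/2$ in total. For the terms containing $e$, use an orthonormal eigenbasis of $A$. The coordinate with eigenvalue $\mu$ occurs in only one of the integrals, and its modulus is at most $\eta\int_0^T|\mu|\exp(-|\mu|t)\,dt\le\eta$. So these terms contribute at most $\sqrt d\,\eta$. With \eqref{ends}, we obtain
\[
\phi\le(2+\sqrt d)\eta+2(2\Delta/T)^{1/2}+\phi/2 .
\]
Since $(2+\sqrt d)\eta\le3\sqrt d\,\eta<\phi/4$, this yields $\phi^2\le128\Delta/T=128\Delta(8H_Q\phi)^{1/2}$. Hence $\phi^3\le2^{17}H_Q\Delta^2$, and \eqref{key} follows from $2^{17}<51^3$.
\end{proof}

\section{Proof of Parts (ii), (iii) of Theorem \ref{t:main}}\label{s:p2}

In this section, $C$ denotes constants which may change from line to line. They depend only on $f$, $Q$ and the exponents $p,r,\nu$. We use the following theorem of Yomdin on polynomials; see \cite{yomdin,yc}, or \cite[Section 2.5]{fkr}.

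\begin{proposition}\label{p:yomdin}
For all integers $k,p\ge1$, there is an integer $N(k,p)$ with the following property. Let $P$ be a polynomial on $\R^k$ of degree at most $p$, let $B\subset\R^k$ be a cube of side $\ell$, and let $\gamma>0$. Then $\{P(u):u\in B,\ \|\nabla P(u)\|\le\gamma\}$ can be covered by $N(k,p)$ intervals of length $\gamma\ell$.
\end{proposition}

\begin{lemma}\label{l:measure}
Let Assumption \ref{a:cp} hold with $p>k_Q$. Then the Lebesgue measure of $A_\eps$ is at most $C\eps^q$ for all $\eps\ge0$.
\end{lemma}

\begin{proof}
Write $k=k_Q$ and fix $z\in\cS\cap Q$. As $\nabla^2f(z)$ has rank at least $d-k$, there are orthonormal coordinates $(u,v)\in\R^k\times\R^{d-k}$ centered at $z$ in which $A=\nabla^2_{vv}f(z)$ is invertible. (If $k=d$, there is no variable $v$, and we take $F=f$ below.) By the implicit function theorem, there are a closed cube $B$ and a closed ball $B'$, both centered at the origin, and a map $h$ from a neighborhood of $B$ into $B'$ such that
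\[
\nabla_vf(u,h(u))=0,\qquad \|\nabla^2_{vv}f-A\|\le\tfrac12\|A^{-1}\|^{-1}\ \text{ on }B\times B' .
\]
Like $\nabla f$, the map $h$ has locally Lipschitz continuous derivatives of order $p-2$. Put $F(u)=f(u,h(u))$. Then $\nabla F(u)=\nabla_uf(u,h(u))$, so the derivatives of $F$ of order $p-1$ are Lipschitz continuous on $B$.

Let $\eps\in(0,1]$, and let $(u,v)\in B\times B'$ satisfy $\|\nabla f(u,v)\|\le\eps$. The bound on $\nabla^2_{vv}f$ gives $\|v-h(u)\|\le2\|A^{-1}\|\eps$. Consequently,
\begin{align}\label{reduce}
\|\nabla F(u)\|\le C\eps,\qquad|f(u,v)-F(u)|\le C\eps^2 .
\end{align}
Divide $B$ into at most $C\eps^{-k/(p-1)}$ congruent cubes of side $\ell\le\eps^{1/(p-1)}$. On one of them, let $P$ be the Taylor polynomial of $F$ of degree $p-1$ at the center. On this cube, $|F-P|\le C\ell^p$ and $\|\nabla F-\nabla P\|\le C\ell^{p-1}$. If $u$ lies in the cube, \eqref{reduce} and $p/(p-1)\le2$ imply
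\[
\|\nabla P(u)\|\le C\eps,\qquad|f(u,v)-P(u)|\le C\eps^{p/(p-1)} .
\]
By Proposition \ref{p:yomdin}, all such values $f(u,v)$ lie in $N(k,p)$ intervals of length $C\eps^{p/(p-1)}$. Summing over the cubes, we see that the part of $A_\eps$ which comes from $B\times B'$ has measure at most $C\eps^{(p-k)/(p-1)}$.

The interiors of finitely many sets $B\times B'$ cover $\cS\cap Q$. On the rest of $Q$, $\|\nabla f\|$ is bounded below by some $\eps_0\in(0,1]$. This proves the lemma for $0<\eps<\eps_0$. The case $\eps=0$ follows by monotonicity, and the case $\eps\ge\eps_0$ by the boundedness of $f(Q)$.
\end{proof}

\begin{lemma}\label{l:dist}
Let Assumptions \ref{a:step} and \ref{a:noise} and the first inequality in \eqref{loj} hold. Then
\[
\rho\le\max\big\{2M_Q(2\eta)^r,\ 6M_Q\Delta^{r/(1+r)}\big\}.
\]
\end{lemma}

\begin{proof}
Assume that $\rho>2M_Q(2\eta)^r$, so that $G:=(\rho/(2M_Q))^{1/r}>2\eta$. Take a trajectory with $\dist(x(0),\cS)=\rho$, and let $\tau$ be the first positive time at which $\dist(x(t),\cS)=\rho/2$. On $[0,\tau)$, \eqref{loj} gives $\|\nabla f(x)\|\ge G>2\eta$. Hence $\|\dot x\|\le\frac32\|\nabla f(x)\|$ and
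\[
\frac{d}{dt}f(x)\le-\tfrac12\|\nabla f(x)\|^2\le-\max\big\{\tfrac12G^2,\ \tfrac13G\|\dot x\|\big\}
\]
almost everywhere on this interval. Since $f$ is bounded on $\cL$, $\tau$ is finite. The curve has length at least $\rho/2$ on $[0,\tau]$, so $\Delta\ge G\rho/6$. Therefore
\[
\rho\le6^{r/(1+r)}(2M_Q)^{1/(1+r)}\Delta^{r/(1+r)}\le6M_Q\Delta^{r/(1+r)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Parts (ii), (iii) of Theorem \ref{t:main}]
The quantities $\phi,\Delta,\rho,\psi$ are bounded by a constant depending only on $f$ and $Q$. So we may assume that $\eta\le1$.

(ii) By Lemma \ref{l:limit}, $A_\eta$ contains an interval of length $\Delta$. Lemma \ref{l:measure} gives $\Delta\le C\eta^q$. Then \eqref{key} gives $\phi\le C\eta^{2q/3}$, since $2q/3<1$.

(iii) By Lemma \ref{l:limit} and \eqref{loj}, every point of the interval $f(\cL)$ is within $M_Q\eta^\nu$ of the finite set $f(\cS\cap Q)$. If this set has $N$ elements, then $\psi\le M_Q\eta^\nu$ and $\Delta\le2NM_Q\eta^\nu$. Substituting the latter bound in \eqref{key} and in Lemma \ref{l:dist}, we get
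\[
\phi\le C\max\{\eta,\eta^{2\nu/3}\},\qquad\rho\le C\max\{\eta^r,\eta^{r\nu/(1+r)}\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:poly}}\label{s:p3}

An \emph{$\eps$-loop} for $f$ is an oriented closed curve made of finitely many arcs, each of one of the following two types:
\begin{compactenum}[(a)]
\item a $C^1$ arc on which $\|\nabla f\|\le\eps/2$;
\item a straight segment with unit direction $v$ on which $v^T\nabla f\le0$ and $\|\nabla f-(v^T\nabla f)v\|\le\eps/2$.
\end{compactenum}

\begin{lemma}\label{l:loop}
Let Assumption \ref{a:step} hold and let $\eps>0$. Every $\eps$-loop in $Q$ is the set of limit points of an $\eps$-run in $Q$.
\end{lemma}

\begin{proof}
Traverse the arcs of type (a) with speed at most $\eps/2$, and those of type (b) with velocity $(\eps/2-v^T\nabla f)v$. Each arc takes a finite time. Repeating the loop, we get a periodic, piecewise $C^1$ curve $x$ with $\|\dot x+\nabla f(x)\|\le\eps$. Put $\theta_n=x(\gamma_n)$ and $\zeta_n=0$. Then \eqref{alg} holds with
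\[
\eta_n=-\frac1{\alpha_n}\int_{\gamma_n}^{\gamma_{n+1}}\big(\dot x+\nabla f(x)\big)\,dt
+\frac1{\alpha_n}\int_{\gamma_n}^{\gamma_{n+1}}\big(\nabla f(x)-\nabla f(\theta_n)\big)\,dt .
\]
The first term has norm at most $\eps$. The second tends to zero, since $\nabla f(x(t))$ is uniformly continuous. As $\alpha_n\to0$ and $\gamma_n\to\infty$, every point of the loop is a limit point of $\{\theta_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
Write $Y=|y|^b$ and $G=\|\nabla f\|$. In this proof, constants depend only on $b$.

(i) We have $\partial_xf=3(x^2-Y^2)$ and $\partial_yf=-6bxy^{2b-1}$, so $\cS=\{0\}$. For $(x,y)\in Q$, put $R=\max\{|x|^{1/b},|y|\}\le1$. If $|x|\le Y/2$ or $|x|\ge2Y$, then $|\partial_xf|\ge R^{2b}\ge R^{3b-1}$. Otherwise, $R\le2|y|$ and $|\partial_yf|\ge|y|^{3b-1}$. In both cases $G\ge(R/2)^{3b-1}$. Since $\|(x,y)\|\le2R$ and $|f|\le4R^{3b}$, \eqref{loj} holds with the stated exponents.

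Fix $s\in(0,1]$. Go from the origin along $(-y^b,y)$ until $y=s$, then straight to $(s^b,s)$, and return along $(y^b,y)$. On the two curved arcs $\partial_xf=0$, and on the segment $\partial_xf\le0$. On all three, $|\partial_yf|\le6bs^{3b-1}$. So this is an $\eps$-loop with $\eps=12bs^{3b-1}$. It contains the point $(0,s)$, where $G=3s^{2b}$ and the distance to $\cS$ is $s$. It also contains the points $(\mp s^b,s)$, where $f=\pm2s^{3b}$. Lemma \ref{l:loop} gives the required run.

(ii) Here
\[
\partial_xf=\tfrac98(x^8-Y^8),\qquad\partial_wf=\tfrac32(w^2-Y^6),\qquad\partial_yf=-9by^{6b-1}(Y^2x+w).
\]
Thus $\cS=\{(\sigma Y,y,-\sigma Y^3):y\in\R,\ \sigma=\pm1\}$, and $f=0$ on $\cS$. Let $\theta=(x,y,w)\in Q$. Choose signs $\sigma,\sigma'$ with $x=\sigma|x|$ and $w=\sigma'|w|$, and put
\[
\theta^*=(\sigma Y,y,\sigma'Y^3),\qquad\delta_1=\big||x|-Y\big|,\qquad\delta_2=\big||w|-Y^3\big| .
\]
With $G=\|\nabla f(\theta)\|$, the formulas above give $\delta_1^8\le G$ and $\delta_2^2\le G$. Both $|\partial_xf|$ and $|\partial_wf|$ are nondecreasing along the segment from $\theta^*$ to $\theta$. Since $G$ is bounded on $Q$, we conclude that
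\[
\|\theta-\theta^*\|\le CG^{1/8},\qquad|f(\theta)-f(\theta^*)|\le(\delta_1+\delta_2)G\le CG^{9/8}\le CG^\nu .
\]
If $\sigma'=-\sigma$, then $\theta^*\in\cS$, and \eqref{loj} follows.

If $\sigma'=\sigma$, then $\dist(\theta^*,\cS)\le2Y^3$ and $|f(\theta^*)|=2Y^9$. When $\delta_2\ge Y^3/2$, we have $Y^9\le8G^{3/2}$. When $\delta_2<Y^3/2$, we have $|w|>Y^3/2$, so $G\ge9b|y|^{6b-1}|w|\ge|y|^{9b-1}$ and $Y^9\le G^\nu$. In both cases $Y^9\le CG^\nu$, and hence $Y^3\le CG^{1/8}$. So \eqref{loj} holds again.

Now take the loop from (i) and lift it to the surface $w=y^{3b}$. On the lifted loop, $\partial_wf=0$ and $|\partial_yf|\le18bs^{9b-1}$. As before, $\partial_xf=0$ on the curved arcs and $\partial_xf\le0$ on the segment. So it is an $\eps$-loop with $\eps=36bs^{9b-1}$. It contains $z=(0,s,s^{3b})$. A point of $\cS$ with $|y|\le s/2$ differs from $z$ by at least $s/2$ in the second coordinate. Any other point of $\cS$ differs from $z$ by at least $(s/2)^b$ in the first coordinate. Hence $\dist(z,\cS)\ge(s/2)^b\ge c\,\eps^{b/(9b-1)}$. As $b/(9b-1)=r\nu/(1+r)$, Lemma \ref{l:loop} completes the proof.
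\end{proof}

\section{Proof of Theorem \ref{t:whitney}}\label{s:p4}

In this section, $x=(x_1,\dots,x_k)$, $e_1=(1,0,\dots,0)$ and $D=[-1,1]^k$. We write $\|u\|_{C^p}$ for the supremum of the moduli of all partial derivatives of $u$ of order at most $p$. Fix a $C^\infty$ function $\sigma:\R\to[0,1]$ which equals $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$. Put $U(x)=\sigma(x_1)$ and $C_0=\sup|\sigma'|$. For an odd integer $J\ge3$, let
\[
m=J^k,\qquad\kappa=\frac1{2J},\qquad\mu=m\kappa^p<1 .
\]
Constants denoted by $C_J$ may depend on $J,k,p$, but not on $n$.

The first lemma is a finite version of the construction in \cite{whitney}.

\begin{lemma}\label{l:snake}
For each $n\ge0$, there is $u_n\in C^\infty(\R^k)$ with the following properties:
\begin{compactenum}[(i)]
\item $u_n=U$ on a neighborhood of $\R^k\setminus\operatorname{int}D$;
\item $\|u_n\|_{C^p}\le C_J\mu^{-n}$;
\item $\|\nabla u_n\|\le C_0(m\kappa)^{-n}$ on some polygonal path in $D$ from $-e_1$ to $e_1$.
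\end{compactenum}
\end{lemma}

\begin{proof}
Divide $D$ into $m$ congruent cubes. Inside each, take the concentric closed cube of half the side, that is, of side $2\kappa$. The centers lie on $J^{k-1}$ lines parallel to $e_1$. Order these lines so that consecutive ones are neighbors in the grid, and traverse them alternately in the directions $e_1$ and $-e_1$. Pass from one line to the next by a straight segment in the hyperplane $x_1=\pm(1-\kappa/2)$, which meets no small cube. Begin on the face $x_1=-1$ of $D$. Since $J^{k-1}$ is odd, we can end on the face $x_1=1$. The result is a simple polygonal curve which crosses each small cube once, along its axis.

Number the small cubes $D_1,\dots,D_m$ in the order of crossing, and let $c_i$ be the center of $D_i$. Put $T_i(x)=c_i+\kappa(\pm x_1,x_2,\dots,x_k)$, with the sign given by the direction of crossing. Then $T_i(D)=D_i$, and the curve enters $D_i$ at $T_i(-e_1)$ and leaves it at $T_i(e_1)$. Removing the interiors of the $D_i$ from the curve leaves disjoint closed arcs $\Gamma_0,\dots,\Gamma_m$, in this order.

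There is a function $W\in C^\infty(\R^k)$ such that
\[
W=U\ \text{ near }\R^k\setminus\operatorname{int}D,\qquad
W=\frac{i-1+U\circ T_i^{-1}}m\ \text{ near }D_i,\qquad
W=\frac im\ \text{ near }\Gamma_i .
\]
Indeed, the listed closed sets meet only at the endpoints of the arcs $\Gamma_i$. Near each endpoint the two prescriptions are the same constant, so a partition of unity produces $W$.

Define $u_0=U$ and
\[
u_{n+1}=\frac{i-1+u_n\circ T_i^{-1}}m\ \text{ on }D_i\quad(1\le i\le m),\qquad u_{n+1}=W\ \text{ elsewhere}.
\]
If $u_n$ is smooth and satisfies (i), then $u_{n+1}=W$ near each $\partial D_i$. So $u_{n+1}$ is smooth and satisfies (i).

By induction, $|u_n|\le\max\{1,\sup|W|\}$. For a partial derivative $\partial^\beta$ of order between $1$ and $p$,
\[
\sup|\partial^\beta u_{n+1}|\le\max\big\{\|W\|_{C^p},\ \mu^{-1}\sup|\partial^\beta u_n|\big\}.
\]
Since $\mu<1$, (ii) follows.

For $n=0$, (iii) holds on the segment from $-e_1$ to $e_1$. Let $\Pi$ be a path for $u_n$. For $u_{n+1}$, go from $-e_1$ to the start of $\Gamma_0$ within the face $x_1=-1$. Then follow $\Gamma_0,T_1(\Pi),\Gamma_1,\dots,T_m(\Pi),\Gamma_m$, and go to $e_1$ within the face $x_1=1$. The gradient of $u_{n+1}$ vanishes on the two faces and on each $\Gamma_i$. On $T_i(\Pi)$, its norm is at most $(m\kappa)^{-1}\cdot C_0(m\kappa)^{-n}$. This proves (iii).
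\end{proof}

The second lemma closes the path into a loop with a steep descent.

\begin{lemma}\label{l:block}
For each $n\ge1$, there is $F_n\in C^\infty(\R^k)$, supported in $(-4,4)^k$, with $\|F_n\|_{C^p}\le C_J$ and with the following property. For $\eps=2C_0\kappa^{n(p-1)}$, it has an $\eps$-loop in $[-3,3]^k$ on which
\[
\max F_n-\min F_n\ge\mu^n,\qquad\max\|\nabla F_n\|\ge\tfrac34\mu^{2n/3}.
\]
\end{lemma}

\begin{proof}
Put
\[
a=\mu^n,\qquad P(t)=\tfrac14(2+3t-t^3),\qquad\beta(t)=1+(a^{-1/3}-1)\sigma(t-2).
\]
Then $P(-1)=0$, $P(1)=1$ and $P'(t)=\frac34(1-t^2)$. Fix a $C^\infty$ function $\chi$ which is supported in $(-4,4)^k$ and equals $1$ near $[-3,3]^k$. Define
\[
F_n(x)=a\chi(x)\Big[\big(1-\sigma(x_2-1)\big)u_n(x)+\sigma(x_2-1)P\big(\beta(x_2)x_1\big)\Big].
\]
By Lemma \ref{l:snake}, $\|au_n\|_{C^p}\le C_J$. The function $\tilde\beta=a^{1/3}\beta$ is bounded in $C^p$ uniformly in $n$, and
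\[
aP(\beta x_1)=\tfrac12a+\tfrac34a^{2/3}\tilde\beta x_1-\tfrac14\tilde\beta^3x_1^3 .
\]
So $\|F_n\|_{C^p}\le C_J$, after enlarging $C_J$.

The loop has four parts. The first is the path from $-e_1$ to $e_1$ given by Lemma \ref{l:snake}. Near it $F_n=au_n$, so $\|\nabla F_n\|\le aC_0(m\kappa)^{-n}=\eps/2$.

The second and the fourth parts are the arcs $(\pm1/\beta(t),t,0,\dots,0)$, $0\le t\le3$. On them, $P(\beta(x_2)x_1)$ has zero gradient and equals $1$ or $0$, according to the sign. For $t\le2$ we have $\beta(t)=1$, and $u_n$ is locally constant with the same value, by Lemma \ref{l:snake}(i). For $t\ge2$, the term with $u_n$ vanishes near the arcs. Hence $\nabla F_n=0$ on both arcs, with $F_n=a$ on the arc with the plus sign and $F_n=0$ on the other. We follow the former from $t=0$ to $t=3$, and the latter from $t=3$ to $t=0$.

The third part joins these arcs. It is the segment from $(a^{1/3},3,0,\dots,0)$ to $(-a^{1/3},3,0,\dots,0)$. Near it $F_n=aP(a^{-1/3}x_1)$, so $\nabla F_n=\frac34(a^{2/3}-x_1^2)e_1$. The segment is therefore of type (b), with $v=-e_1$. At its midpoint, $\|\nabla F_n\|=\frac34a^{2/3}$.
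\end{proof}

\begin{proof}[Proof of Theorem \ref{t:whitney}]
We have $\mu^n=(\kappa^{n(p-1)})^{q_J}$, where
\[
q_J=\frac1{p-1}\Big(p-\frac{k\log J}{\log(2J)}\Big)\longrightarrow q\qquad(J\to\infty).
\]
For $j\ge1$, choose $J=J(j)$ with $q_J<q+1/j$. Put $\ell_j=2^{-j-4}$ and $w_j=2^{-j}\ell_j^p/C_J$, where $C_J$ is the constant in Lemma \ref{l:block}. For an integer $n=n(j)$ to be chosen, let
\[
f_j(x)=w_jF_n\big((x-2^{-j}e_1)/\ell_j\big).
\]
Then $\|f_j\|_{C^p}\le2^{-j}$, whatever $n$ is. The support of $f_j$ lies in the part of $D$ where $\frac342^{-j}<x_1<\frac542^{-j}$, so the supports are pairwise disjoint.

The rescaled loop of Lemma \ref{l:block} is an $\eps_j$-loop for $f_j$, with $\eps_j=2C_0w_j\ell_j^{-1}\kappa^{n(p-1)}$. On it,
\[
\max f_j-\min f_j\ge c_j\,\eps_j^{\,q_J},\qquad\max\|\nabla f_j\|\ge c_j\,\eps_j^{\,2q_J/3},
\]
where $c_j>0$ does not depend on $n$. Since $\eps_j\to0$ as $n\to\infty$ and $q_J<q+1/j$, we can choose $n$ so that $\eps_j\le1/j$ and the two right-hand sides are at least $\eps_j^{\,q+1/j}$ and $\eps_j^{\,2q/3+1/j}$, respectively.

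For $\theta=(x,v)\in\R^k\times\R^{d-k}$, define
\[
f(\theta)=\sum_{j\ge1}f_j(x)+\|v\|^2 .
\]
The series converges in $C^p$. The kernel of $\nabla^2f$ has dimension at most $k$ everywhere, and exactly $k$ at the stationary point $(-e_1/2,0)\in Q$. So $k_Q=k$. The $j$-th loop, placed in the subspace $v=0$, lies in $Q$ and is an $\eps_j$-loop for $f$. Lemma \ref{l:loop} turns it into an $\eps_j$-run with the required properties.
\end{proof}

\end{document}
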